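\documentclass[10pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{\textbf{Integral Gassmann equivalence of hyperbolic manifolds \\ from two projective planes}}
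\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Arapura, Katz, McReynolds, and Solapurkar proved that a large, non-arithmetic, closed hyperbolic manifold has arbitrarily many pairwise non-isometric finite covers with the same Laplace spectra, the same length spectrum, and compatibly isomorphic integral cohomology. We give a short, self-contained proof. Scott's integral Gassmann triple in $\PSL(2,\F_{29})$, on which the original proof rests, is not used. Instead we write down the required isomorphisms of permutation modules, using the projective planes of orders $2$ and $3$ and one identity in $\Z[S_3]$. One further paragraph removes the hypothesis of non-arithmeticity.
\end{abstract}

\section{Introduction}

The aim of this article is an elementary construction of hyperbolic manifolds that cannot be told apart by their spectra or by their integral cohomology groups. Two finite index subgroups $\Delta_1,\Delta_2$ of a group $\Gamma$ are \textbf{$\Z$--equivalent} if the permutation modules $\Z[\Gamma/\Delta_1]$ and $\Z[\Gamma/\Delta_2]$ are isomorphic over $\Z[\Gamma]$. With $\Q$ in place of $\Z$, this is the condition of Gassmann that underlies the work of Perlis \cite{Perlis} on number fields and of Sunada \cite{Sunada} on isospectral manifolds.

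Non-conjugate examples are plentiful over $\Q$ but scarce over $\Z$. Scott \cite{Scott} discovered a pair of index $203$ in $\PSL(2,\F_{29})$. It was applied to number fields and Jacobians by D.~Prasad \cite{Prasad}, and to hyperbolic manifolds and projective surfaces by Arapura--Katz--McReynolds--Solapurkar \cite{AKMS}. Sutherland \cite{Sutherland} and, recently, Karshon--Lubotzky--McReynolds--Reid--Shusterman \cite{KLMRS} describe Scott's pair as the source of all known examples (but see \S\ref{Sec:Method}). We will obtain arbitrarily large families directly.

\subsection{Geometric results}

For a closed Riemannian manifold $M$, let $\mathcal{E}_k(M)$ be the spectrum of the Laplacian on $k$--forms and let $\mathcal{L}_p(M)$ be the set of lengths of primitive closed geodesics, both with multiplicities. A finite cover $M_i \to M$ gives a pullback $\Res_i\colon H^k(M,\Z) \to H^k(M_i,\Z)$ and a transfer $\Cor_i$ in the opposite direction. An isomorphism $\psi_k\colon H^k(M_1,\Z) \to H^k(M_2,\Z)$ is \textbf{compatible} if
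\[ \psi_k \circ \Res_1 = \Res_2 \quad \text{and} \quad \Cor_2 \circ \psi_k = \Cor_1. \]
We call $M$ \textbf{large} if some finite index subgroup of $\pi_1(M)$ has a non-abelian free quotient. The following statement comprises the main theorem \cite[Thm 1.1]{AKMS} and its complex hyperbolic version \cite[Cor 1.3]{AKMS}.

\begin{thm}\label{T1}
Let $M$ be a closed real or complex hyperbolic manifold, and suppose that $M$ is large and non-arithmetic. For every $j \in \N$, there are pairwise non-isometric, connected, finite Riemannian covers $M_1,\dots,M_j$ of $M$ such that, for all $i,i'$ and all $k$:
\begin{itemize}
\item[(1)] $\mathcal{E}_k(M_i) = \mathcal{E}_k(M_{i'})$.
\item[(2)] $\mathcal{L}_p(M_i) = \mathcal{L}_p(M_{i'})$.
\item[(3)] There is a compatible isomorphism $\psi_k\colon H^k(M_i,\Z) \to H^k(M_{i'},\Z)$.
\end{itemize}
\end{thm}

Our proof also reaches arithmetic manifolds, which are excluded in \cite{AKMS}.

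\begin{thm}\label{T2}
The conclusion of Theorem \ref{T1} holds for every large, closed real hyperbolic manifold.
\end{thm}

Closed hyperbolic surfaces are large, and so are closed hyperbolic $3$--manifolds by Agol \cite[Thm 9.2]{Agol}. This gives the following extension of \cite[Cor 1.2]{AKMS}.

\begin{cor}
The conclusion of Theorem \ref{T1} holds for every closed real hyperbolic manifold of dimension $2$ or $3$.
\end{cor}

The covers come from $\Z$--equivalent subgroups, so in the complex case they can also serve as input for the algebro-geometric part of \cite{AKMS}. We do not revisit that part.

\subsection{The method and earlier work}\label{Sec:Method}

The proof in \cite{AKMS} quotes Scott's theorem, uses a theorem of P.~Hall to map free groups of growing rank onto powers of $\PSL(2,\F_{29})$, and then compares the number of resulting subgroups with a growing commensurator index. It also appeals to Mostow rigidity. None of these steps is needed here. The existence of $\Z$--equivalent subgroups reduces to the two identities \eqref{Eq:Plane} and \eqref{Eq:Unit} below, and a single free group serves for every $j$.

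The idea is as follows. The points and the lines of the projective plane over $\F_p$ give permutation modules that differ only at the prime $p$. Take $m$ positions, each carrying a plane of order $2$ and a plane of order $3$. Switch from points to lines in a set $I$ of positions at $p=2$, and in a set $J$ of positions at $p=3$. Up to relabeling the positions, the resulting permutation action remembers $\abs{I \cap J}$. Its permutation module does not, because a unit of $\Z[S_m]$ can move $J$ at the prime $3$ while fixing $I$ at the prime $2$.

Several ingredients are borrowed. Points and lines form a classical Gassmann pair; see \cite{Perlis}. Patching at two primes by means of a unit with prescribed congruences is a technique from the work of Roggenkamp--Scott and Hertweck on automorphisms of integral group rings; see \cite{Hertweck1,Hertweck2}. In fact, Hertweck \cite{Hertweck1} constructs a non-inner automorphism of a finite group $Q$ that is inner in $\Z[Q]$. Its graph and the diagonal are then another non-conjugate $\Z$--equivalent pair, in $Q \times Q$. Our units are variants of the usual bicyclic units, and we interpolate between them as in the standard proof that $\SL(2,\Z) \to \SL(2,\Z/d\Z)$ is onto. The argument of \S\ref{Sec:Coho} is the transplantation proof of Sunada's theorem \cite{Buser,Berard}, which applies to integral cochains as in \cite{AKMS}. The use of the commensurator to separate covers follows \cite{Sunada,AKMS}.

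\section{Preliminaries}

Write $M = \Gamma \backslash \Hy$, where $\Hy$ is a real or complex hyperbolic space of real dimension at least $2$ and $\Gamma \leq \Isom(\Hy)$ is a torsion free cocompact lattice. A finite index subgroup $\Delta \leq \Gamma$ determines a connected finite cover $\Delta \backslash \Hy$. Any isometry $\Delta \backslash \Hy \to \Delta' \backslash \Hy$ between two such covers lifts to an element $g \in \Isom(\Hy)$ with $g\Delta g^{-1} = \Delta'$. This element lies in the \textbf{commensurator}
\[ \Comm(\Gamma) = \set{g \in \Isom(\Hy)~:~\Gamma \cap g\Gamma g^{-1} \text{ has finite index in } \Gamma \text{ and in } g\Gamma g^{-1}}. \]
As in \cite[\S 2]{AKMS}, we call $M$ \textbf{non-arithmetic} if $[\Comm(\Gamma):\Gamma]$ is finite. This agrees with the usual notion by a theorem of Margulis \cite{Margulis}.

We will use two formal properties of $\Z$--equivalence. It passes to preimages under a surjective homomorphism, since the coset spaces do not change. It also passes from a finite index subgroup $\Gamma_0 \leq \Gamma$ to $\Gamma$, since $\Z[\Gamma/\Delta] = \Z[\Gamma] \otimes_{\Z[\Gamma_0]} \Z[\Gamma_0/\Delta]$ for $\Delta \leq \Gamma_0$.

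\section{Isomorphisms in cohomology and equality of spectra}\label{Sec:Coho}

In this section, we recall why $\Z$--equivalence gives all three conclusions of Theorem \ref{T1}.

\begin{lemma}\label{L:Transplant}
If $\Delta_1,\Delta_2 \leq \Gamma$ are $\Z$--equivalent, then the covers $M_i = \Delta_i \backslash \Hy$ satisfy (1), (2), and (3).
\end{lemma}

\begin{proof}
Put $\Omega_i = \Gamma/\Delta_i$ and let $T\colon \Z[\Omega_1] \to \Z[\Omega_2]$ be a $\Gamma$--isomorphism. Let $\eta_i\colon \Z \to \Z[\Omega_i]$ send $1$ to the sum of the basis, and let $\varepsilon_i\colon \Z[\Omega_i] \to \Z$ add up the coefficients. By transitivity, these maps generate the groups of $\Gamma$--maps from and to $\Z$. Hence $T\eta_1 = \pm\eta_2$ and $\varepsilon_2T = \pm\varepsilon_1$. Both signs equal the sign of $\varepsilon_2T\eta_1(1)$, so after replacing $T$ by $-T$ if necessary, both are $+$.

We have $M_i = \Gamma \backslash (\Hy \times \Omega_i)$. Thus an integral singular cochain on $M_i$ is a $\Gamma$--equivariant cochain on $\Hy$ with values in $\Z[\Omega_i]$, and a differential form on $M_i$ is a $\Gamma$--equivariant form on $\Hy$ with values in $\R[\Omega_i]$. The coboundary and the Laplacian act coordinatewise, so they commute with applying $T$ to the values. This proves (1) and gives isomorphisms $\psi_k$. As $\Res_i$ and $\Cor_i$ are given by applying $\eta_i$ and $\varepsilon_i$ to the values, (3) follows.

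Each primitive closed geodesic of $M_i$ lies over a unique primitive closed geodesic $c$ of $M$. If $\gamma \in \Gamma$ represents $c$, then those over $c$ correspond to the cycles of $\gamma$ on $\Omega_i$, and a cycle of size $e$ gives a geodesic $e$ times as long as $c$. The cycle sizes are determined by the numbers of fixed points of the powers of $\gamma$. These numbers are traces on $\Z[\Omega_i]$, so they do not depend on $i$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Algebraic construction}

We write $F_r$ for the free group of rank $r$ and $S_m$ for the symmetric group on $\set{1,\dots,m}$. The goal of this subsection is the following result.

\begin{prop}\label{P:Main}
There is an integer $r \geq 2$ such that, for every $j \in \N$, the group $F_r$ has $j$ finite index subgroups that are pairwise $\Z$--equivalent and pairwise non-conjugate.
\end{prop}

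We need two lemmas. For a prime $p$, let $A_p$ be the free abelian group on the points of the projective plane over $\F_p$. For each line $\ell$, let $\ell^c \in A_p$ be the sum of the points not on $\ell$. Let $B_p \subseteq A_p$ be the span of the elements $\ell^c$.

\begin{lemma}\label{L:Plane}
We have $p^2A_p \subseteq B_p$, and the elements $\ell^c$ form a basis of $B_p$.
\end{lemma}

\begin{proof}
Every point misses $p^2$ lines, and a point $y \neq x$ misses $p$ of the lines through $x$. Hence, for each point $x$,
\begin{equation}\label{Eq:Plane}
p^2x = \sum_{\ell} \ell^c - p\sum_{\ell \ni x} \ell^c.
\end{equation}
In particular $B_p$ has full rank. Since there are as many lines as points, the $\ell^c$ are independent.
\end{proof}

The group $\GL(3,\F_p)$ permutes each of the bases of $A_p$ and $B_p$ transitively. These two permutation actions are not isomorphic, because the stabilizer of a line fixes no point.

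\begin{lemma}\label{L:Unit}
Let $d_1,d_2$ be coprime integers and let $s \in S_m$ be even. Then there is a unit $u \in \Z[S_m]$ with $u \equiv 1 \pmod{d_1}$ and $u \equiv s \pmod{d_2}$.
\end{lemma}

\begin{proof}
Even permutations are products of $3$--cycles, so we may assume that $s$ is a $3$--cycle. Let $\tau$ be a transposition of two of the letters moved by $s$, and put
\[ \delta = s - s^{-1}, \qquad a = \delta(1+\tau), \qquad b = \delta(1-s^{-1}\tau). \]
The involutions $\tau$ and $s^{-1}\tau$ anticommute with $\delta$. Therefore $a^2 = \delta^2(1-\tau)(1+\tau) = 0$, and likewise $b^2=0$. Moreover $a + sb = \delta(1+s) = s-1$, that is, $1+a = s(1-b)$. Multiplying on the right by $1+b$ gives
\begin{equation}\label{Eq:Unit}
(1+a)(1+b) = s.
\end{equation}
Choose an integer $t$ with $t \equiv 0 \pmod{d_1}$ and $t \equiv 1 \pmod{d_2}$. Then $u = (1+ta)(1+tb)$ satisfies both congruences and has inverse $(1-tb)(1-ta)$.
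\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Main}]
Let $G = \GL(3,\F_2) \times \GL(3,\F_3)$, let $m = 2j+1$, and let $W = G^m \rtimes S_m$ be the wreath product. It is generated by one copy of $G$ and two permutations, so it is a quotient of $F_r$ for $r = \abs{G}+2$, whatever the value of $j$. It suffices to find $j$ pairwise non-isomorphic transitive $W$--sets with isomorphic permutation modules over $\Z$. We then take the stabilizer in $F_r$ of one point from each.

\smallskip
\emph{The sets.} The group $W$ acts on $E = (A_2 \otimes A_3)^{\otimes m}$, with $S_m$ permuting the $m$ positions. For $I,J \subseteq \set{1,\dots,m}$, let $E_{I,J} \subseteq E$ be obtained by replacing $A_2$ with $B_2$ at the positions in $I$, and $A_3$ with $B_3$ at the positions in $J$. Let $X_{I,J}$ be its tensor product basis. Then $G^m$ permutes $X_{I,J}$ transitively, and $\sigma X_{I,J} = X_{\sigma I,\sigma J}$ for $\sigma \in S_m$. The isomorphism type of the $G^m$--set $X_{I,J}$ determines $I$ and $J$: for each factor $\GL(3,\F_p)$ of $G^m$, one checks whether its orbits are copies of the set of points or of the set of lines.

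Let $W$ act diagonally on $\Lambda = E \otimes \Z[S_m]$, where the action on the second factor is left multiplication through $W \to S_m$. The sublattice
\[ \Lambda_{I,J} = \bigoplus_{\sigma \in S_m} E_{\sigma I,\sigma J} \otimes \sigma \qquad \text{has the basis} \qquad \Omega_{I,J} = \bigsqcup_{\sigma \in S_m} X_{\sigma I,\sigma J} \otimes \sigma, \]
which $W$ permutes transitively. The $G^m$--orbits in $\Omega_{I,J}$ are copies of the sets $X_{\sigma I,\sigma J}$. Hence the isomorphism type of the $W$--set $\Omega_{I,J}$ determines $\abs{I \cap J}$.

\smallskip
\emph{The isomorphisms.} We claim that $\Lambda_{I,sJ} \cong \Lambda_{I,J}$ as $\Z[W]$--modules for all $I,J$ and every even $s \in S_m$. Lemma \ref{L:Plane} gives $4^m\Lambda_{\emptyset,J} \subseteq \Lambda_{I,J} \subseteq \Lambda_{\emptyset,J}$ and $9^m\Lambda_{I,\emptyset} \subseteq \Lambda_{I,J} \subseteq \Lambda_{I,\emptyset}$. Since $\Lambda_{\emptyset,\emptyset} = \Lambda$ and the integers $4^m,9^m$ are coprime, we obtain, for all $I,J$,
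\begin{equation}\label{Eq:Lattices}
4^m\Lambda \subseteq \Lambda_{I,\emptyset}, \qquad 9^m\Lambda \subseteq \Lambda_{\emptyset,J}, \qquad \Lambda_{I,J} = \Lambda_{I,\emptyset} \cap \Lambda_{\emptyset,J}.
\end{equation}
By Lemma \ref{L:Unit}, there is a unit $u \in \Z[S_m]$ with $u \equiv 1 \pmod{4^m}$ and $u \equiv s \pmod{9^m}$. Right multiplication by $u$ on the factor $\Z[S_m]$ is a $W$--automorphism of $\Lambda$. It induces the identity on $\Lambda/4^m\Lambda$ and right multiplication by $s$ on $\Lambda/9^m\Lambda$. By the two inclusions in \eqref{Eq:Lattices},
\[ \Lambda_{I,\emptyset}\,u = \Lambda_{I,\emptyset}, \qquad \Lambda_{\emptyset,sJ}\,u = \Lambda_{\emptyset,sJ}\,s = \bigoplus_{\sigma \in S_m} E_{\emptyset,\sigma sJ} \otimes \sigma s = \Lambda_{\emptyset,J}. \]
Intersecting gives $\Lambda_{I,sJ}\,u = \Lambda_{I,J}$, which proves the claim.

Finally, take $I = \set{1,\dots,j}$ and the cycle $s = (1\,2\,\cdots\,m)$, which is even because $m$ is odd. The $W$--sets $\Omega_{I,s^iI}$, $1 \leq i \leq j$, have isomorphic permutation modules by the claim. They are pairwise non-isomorphic because $\abs{I \cap s^iI} = j-i$.
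\end{proof}

\begin{rem}
A reader willing to quote Scott's pair $P_1,P_2 \leq Q = \PSL(2,\F_{29})$, as \cite{AKMS} does, can get Proposition \ref{P:Main} in one line from the same wreath product device: use the subgroups $P_1^i \times P_2^{j-i}$ of $Q^j \rtimes S_j$. The rest of this subsection is the entire cost of doing without Scott's theorem.
\end{rem}

\subsection{Completing the proof of Theorem \ref{T1}}\label{Sec:Complete}

Let $r$ be as in Proposition \ref{P:Main}. Since $M$ is large and $F_2$ contains $F_r$ with finite index, there is a finite index subgroup $\Gamma_0 \leq \Gamma$ with a surjection $\varphi\colon \Gamma_0 \to F_r$. The index $C = [\Comm(\Gamma):\Gamma_0]$ is finite because $M$ is non-arithmetic.

Given $j$, apply Proposition \ref{P:Main} with $Cj$ in place of $j$ and take preimages under $\varphi$. This gives subgroups $\Delta_1,\dots,\Delta_{Cj}$ that are pairwise non-conjugate in $\Gamma_0$. They are $\Z$--equivalent in $\Gamma_0$, and hence in $\Gamma$. By Lemma \ref{L:Transplant}, the covers $M_i = \Delta_i \backslash \Hy$ satisfy (1), (2), and (3).

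Fix $i$. If $M_{i'}$ is isometric to $M_i$, then $\Delta_{i'} = g\Delta_ig^{-1}$ for some $g \in \Comm(\Gamma)$. The coset $\Gamma_0g$ determines the $\Gamma_0$--conjugacy class of $\Delta_{i'}$, and so it determines $i'$. Each isometry class therefore contains at most $C$ of the $Cj$ covers, and we can select $j$ that are pairwise non-isometric. \qed

\section{Proof of Theorem \ref{T2}}

Now let $\Hy$ be real hyperbolic $n$--space with $n \geq 2$, and choose $\varphi\colon \Gamma_0 \to F_r$ as above. The kernel $N$ of $\varphi$ is non-trivial, since the fundamental group of a closed aspherical $n$--manifold is not free. Every $\Delta_i$ contains $N$, so the elements $g$ in \S\ref{Sec:Complete} all lie in
\[ D = \set{g \in \Isom(\Hy)~:~gNg^{-1} \subseteq \Gamma_0}. \]
By the next lemma, we can repeat that argument with $D$ in place of $\Comm(\Gamma)$ and with $C = \abs{\Gamma_0 \backslash D}$. This proves Theorem \ref{T2}.

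\begin{lemma}\label{L:Finite}
The set $D$ is a finite union of cosets $\Gamma_0g$.
\end{lemma}

\begin{proof}
As $\Gamma_0$ is torsion free and cocompact, its non-trivial elements are loxodromic and its orbits on the sphere at infinity are dense (see \cite[Ch.~12]{Ratcliffe}). The attracting fixed points of the non-trivial elements of $N$ form a non-empty $\Gamma_0$--invariant set, which is thus dense. We can therefore choose $\gamma_0,\dots,\gamma_n \in N$ whose attracting fixed points are represented, in the hyperboloid model, by a basis of null vectors $v_0,\dots,v_n$ of $\R^{n,1}$. An isometry that commutes with every $\gamma_k$ multiplies each $v_k$ by some $\lambda_k > 0$. For $k \neq l$ we have $\langle v_k,v_l \rangle \neq 0$, so $\lambda_k\lambda_l = 1$. Since $n \geq 2$, every $\lambda_k$ equals $1$ and the isometry is trivial. It follows that any $g \in \Isom(\Hy)$ is determined by the elements $g\gamma_kg^{-1}$.

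Choose a compact set $K$ with $\Gamma_0K = \Isom(\Hy)$. For $g \in D \cap K$, each $g\gamma_kg^{-1}$ lies in the finite set $\Gamma_0 \cap K\gamma_kK^{-1}$. Hence $D \cap K$ is finite. Since $\Gamma_0D = D$, we have $D = \Gamma_0(D \cap K)$.
\end{proof}

\begin{rem}
For arbitrary covers of an arithmetic orbifold, the recent preprint \cite{Hidden} bounds the number of inequivalent isometric covers by a polynomial in the volume. Such a bound offers another route to Theorem \ref{T2}, through the count in \cite{AKMS}. Lemma \ref{L:Finite} suffices here because all our subgroups contain the fixed group $N$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AKMS} D.~Arapura, J.~Katz, D.~B.~McReynolds, and P.~Solapurkar, \emph{Integral Gassman equivalence of algebraic and hyperbolic manifolds}, arXiv:1705.01647 (2017).

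\bibitem{Berard} P.~B\'erard, \emph{Transplantation et isospectralit\'e. I}, Math. Ann. \textbf{292} (1992), 547--559.

\bibitem{Buser} P.~Buser, \emph{Isospectral Riemann surfaces}, Ann. Inst. Fourier \textbf{36} (1986), 167--192.

\bibitem{Hertweck1} M.~Hertweck, \emph{A counterexample to the isomorphism problem for integral group rings}, Ann. of Math. \textbf{154} (2001), 115--138.

\bibitem{Hertweck2} M.~Hertweck, \emph{Another counterexample to a conjecture of Zassenhaus}, Beitr\"age Algebra Geom. \textbf{43} (2002), 513--520.

\bibitem{Hidden} \emph{Hidden symmetries and finite covers of arithmetic orbifolds}, preprint, arXiv:2612.29434 (2026).

\bibitem{KLMRS} I.~Karshon, A.~Lubotzky, D.~B.~McReynolds, A.~W.~Reid, and M.~Shusterman, \emph{Subgroups with all finite lifts isomorphic are conjugate}, arXiv:2602.15463 (2026).

\bibitem{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

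\bibitem{Perlis} R.~Perlis, \emph{On the equation $\zeta_K(s) = \zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

\bibitem{Prasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, arXiv:1409.3173 (2014).

\bibitem{Ratcliffe} J.~G.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Springer, 2006.

\bibitem{Scott} L.~L.~Scott, \emph{Integral equivalence of permutation representations}, Group theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

\bibitem{Sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Sutherland} A.~V.~Sutherland, \emph{Stronger arithmetic equivalence}, Discrete Anal. (2021), Paper No. 23.

\end{thebibliography}

\end{document}
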